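# The recovery threshold and the running time of seed–chain–extend alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seed–chain–extend aligns a read to a reference by listing their common $k$-mers, selecting an optimal chain of them, and running dynamic programming only between consecutive members of the chain. We study it for a random reference of length $n$ and a read obtained from $m$ consecutive letters by substitutions, insertions and deletions. Its behavior is governed by the exponent $\alpha$ with which $k$-mers survive the mutations. With the linear gap cost, almost all of the true alignment can be recovered if and only if $\alpha<1/2$. For long reads, the best expected running time is then $mn^{\alpha/(1+\alpha)}$, up to logarithmic factors. This proves the conjecture of Shaw and Yu that their exponent can be reduced, and determines the optimal one. For DNA with substitutions, the recovered fraction jumps from one to zero at mutation rate $1/2$; the earlier guarantee stops at $0.206$. A gap cost that charges for changes of diagonal succeeds for $\alpha<2/3$ and, without indels, for every rate below $3/4$.

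## 1. Introduction

Let $\mathcal A$ be an alphabet of $\sigma\ge2$ letters. Throughout, $X=X_1\ldots X_n\in\mathcal A^n$ is the *reference* and $Y$ is the *read*, a noisy copy of $m$ consecutive letters of $X$. Dynamic programming aligns $Y$ to $X$ in time of order $nm$, which is too slow for genomes. Read mappers such as minimap2 [9] use the *seed–chain–extend* heuristic instead. Its basic form has three steps.

1. List the *anchors*, that is, the positions $(i,j)$ such that $X_{i+h}=Y_{j+h}$ for $0\le h<k$. The pairs $(i+h,j+h)$ are the *cells* of the anchor.
2. Write $(i,j)\prec(i',j')$ if $i<i'$ and $j<j'$. Find a *chain* of anchors $a_1\prec\dots\prec a_u$ that maximizes the score $u-\sum_r w(a_r,a_{r+1})$. Here $w$ is the *gap cost*. The *linear gap cost* is $w=\zeta(\Delta i+\Delta j)$, with $\zeta\geq 0$.
3. For consecutive anchors $(i,j)$ and $(i',j')$ of the chain, run dynamic programming in the rectangle $[i+k,i'-1]\times[j+k,j'-1]$.

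The first average-case guarantee for this procedure is due to Shaw and Yu [12]. They considered DNA with substitution rate $\theta<0.206$ and the linear gap cost. They proved that an expected fraction $1-O(m^{-1/2})$ of the true alignment is recovered in expected time $O(mn^{f(\theta)}\log n)$. Their exponent is any number above $2\alpha/(1-2\alpha)$, where $\alpha=-\log_4(1-\theta)$, and they conjectured that it can be reduced. Gibson and Yu [6] allowed indels. They obtained the exponent $3.15\,\theta_T$ for a total mutation rate $\theta_T<0.159$.

Both papers take $k>2\log_\sigma n$, so that chance matches are rare. The fastest choice turns out to satisfy $k<\log_\sigma n$, and then almost every anchor is a chance match. In the present paper, we control optimal chains in that regime and prove matching lower bounds.

**Example.** Let $k=3$, $X=$ ACGTTAGCCATG and $Y=$ ACGGCCTAAATG, so that letters 4 to 9 have been substituted. The anchors are $(1,1)$, $(7,4)$ and $(10,10)$. The rectangle between the first and the last contains the six remaining pairs of the true alignment. However, the chance match $(7,4)$ can be inserted without changing the linear gap cost. For $\zeta<1/9$ the optimal chain uses it. Both rectangles then become empty, and the six pairs are lost.

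The example explains the threshold. True anchors are about $\sigma^{\alpha k}$ apart, and a square of that side contains about $\sigma^{(2\alpha-1)k}$ chance matches.

### 1.1. The organization of the paper and the main results

#### 1.1.1. Preliminary results

**The model.** The letters of $X$ are i.i.d. uniform. The read is generated from a segment $S=\{s+1,\dots,s+m\}$, unknown to the algorithm. The positions $t\in S$ are processed in order and independently:

- first, $I_t$ independent uniform letters are emitted;
- then $X_t$ is deleted with probability $\theta_d$;
- if it is retained, it is emitted, after being replaced with probability $\theta_s$ by a uniformly chosen different letter.

The $I_t$ are identically distributed with an exponential moment, and $\theta_i:=P(I_t>0)$. We assume $\theta_d,\theta_i<1$, $\theta_s<1-1/\sigma$, and that the three rates are not all zero. This contains the models of [6] and [12]. Put $\lambda:=EI_t+1-\theta_d$, so that $E|Y|=\lambda m$.

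The pair $(t,j)$ is *related* if $Y_j$ is the image of $X_t$. An anchor is *homologous* if one of its cells is a related pair, and *spurious* otherwise. A cell is *searched* if it belongs to an anchor of the chain or to one of its rectangles. We define
$$\mathrm{loss}:=\#\{\text{related pairs that are not searched}\},\qquad \mathrm{work}:=N+\text{total area of the rectangles},$$
where $N$ is the number of anchors. Without indels, $1-\mathrm{loss}/m$ is the recoverability of [12]. For the two explicit gap costs below, range searching finds an optimal chain in time $N\log^{O(1)}N$ [1, 11]. Thus, once the reference is indexed, the running time is $m+\mathrm{work}$ up to logarithmic factors.

**The survival exponent.** Let $\kappa:=\sigma(1-\theta_s)>1$. Let $v_r$ be the probability that $r$ consecutive positions emit exactly $r$ letters in total and the last position is retained. Let $x$ be the root in $(0,1)$ of
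$$(\kappa-1)\sum_{r\ge1}v_rx^r=1,\tag{1.1}$$
and let $x=1$ if there is none. Define
$$\rho:=\frac1{\sigma x},\qquad \alpha:=-\log_\sigma\rho .$$
Without indels, $v_r=1$ and $\rho=1-\theta_s$. In general $v_1^r\le v_r\le1$, where $v_1=(1-\theta_d)(1-\theta_i)$. Inserting these bounds into (1.1) gives $0<\alpha\le1$ and
$$\rho\ge(1-\theta_s)(1-\theta_d)(1-\theta_i).\tag{1.2}$$

Section 2 describes the searched cells. Section 3 shows that, for $\alpha<1$, homologous anchors have density of order $\rho^k$. Constants $c,C>0$ depend only on $\sigma$, the mutation model and the constant $c_0$ below, unless stated otherwise.

#### 1.1.2. Gap costs and the main results

**Gap costs of width $W$.** Let $L:=\lceil\rho^{-k}\ln^3n\rceil$. Let $W_0:=1$ if there are no indels, and $W_0:=\sqrt L\ln n$ otherwise. For $W_0\le W\le L$, put
$$d(i,j):=j-\lambda i,\qquad \|(i,j)\|:=\frac{|i|}{L}+\frac{|d(i,j)|}{W}.$$
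Fix $c_0>0$. A gap cost has *width* $W$ if
$$c_0\|b-a\|\le w(a,b)\le\tfrac18\|b-a\|\qquad\text{whenever }a\prec b .$$
The linear cost with $\zeta=1/(8(1+\lambda)L)$ has width $L$, with $c_0=1/(8(1+\lambda)^2)$. The *diagonal cost* is $w(a,b)=\|b-a\|/8$ with $W=W_0$. Like the cost used in minimap2, it penalizes changes of diagonal.

In all statements, ties between optimal chains are broken arbitrarily.

**Theorem 1.1.** *Let $\alpha<1$ and let the gap cost have width $W$. Assume*
$$LW\sigma^{-k}\le\ln^{-3}n,\qquad L\ln^4n\le m\le n.\tag{1.3}$$
*Then, for $n$ big enough,*
$$E\,\mathrm{work}\le Cm\,\bigl(n\sigma^{-k}+\rho^{-k}\ln^6n\bigr),\qquad \frac{E\,\mathrm{loss}}m\le C\ln^6n\,\Bigl(W^2\sigma^{-k}+\frac Lm+\rho^k\Bigr).$$
*Without indels, the last term $\rho^k$ can be omitted.*

Balancing the two terms of the work gives the following.

**Corollary 1.1.** *Fix $\varepsilon>0$. Let $m\ge n^{\alpha/(1+\alpha)+\varepsilon}$ and $k=\lceil(\log_\sigma n)/(1+\alpha)\rceil$. Then $E\,\mathrm{loss}/m$ decays as a power of $n$, and*
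$$E\,\mathrm{work}=O\bigl(mn^{\alpha/(1+\alpha)}\ln^6n\bigr),$$
*in each of these cases:*

1. *the linear cost above, with $\alpha<1/2$;*
2. *the diagonal cost, with $\alpha<2/3$;*
3. *the diagonal cost, with no indels and any $\theta_s<1-1/\sigma$.*

Indeed, up to logarithms, $LW\sigma^{-k}$ equals $\sigma^{(2\alpha-1)k}$, $\sigma^{(3\alpha/2-1)k}$ and $\sigma^{(\alpha-1)k}$ in the three cases, and $W^2\le LW$.

For DNA, (1.2) shows that case 1 covers all $\theta_T:=\theta_s+\theta_d+\theta_i<1/2$, with an exponent below $\theta_T$. Case 2 covers all $\theta_T\le0.6$.

The speed-up does not weaken the guarantee of [12]. Without indels, if $\alpha<1/5$ and $m\ge n^{2\alpha/(1+\alpha)+\varepsilon}$, Theorem 1.1 gives $E\,\mathrm{loss}/m=o(m^{-1/2})$ in case 1. With indels, a term like $\rho^k$ also occurs in [6], where it is removed by modifying the definition of recoverability.

*Table 1. The exponent of $n$ in the running time (DNA, substitutions, linear cost).*

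| $\theta_s$ | 0.05 | 0.10 | 0.20 | 0.30 | 0.45 |
|---|---|---|---|---|---|
| Shaw and Yu [12] | 0.080 | 0.179 | 0.475 | – | – |
| Corollary 1.1 | 0.036 | 0.071 | 0.139 | 0.205 | 0.301 |

**The threshold.** Put $\beta:=\min(\alpha,1/2)$.

**Theorem 1.2.** *There are $k_0$ and $c>0$ such that, for $k\ge k_0$, $m\ge\sigma^{\beta k}$ and the linear cost with any $\zeta\ge0$,*
$$E\,\mathrm{loss}\ge cm\,\sigma^{-(1-2\beta)k}.$$

For $\alpha<1/2$, this matches the term $L^2\sigma^{-k}$ of Theorem 1.1 up to logarithms. For $\alpha\ge1/2$, a positive fraction of the alignment is lost whatever $\zeta$ is. The condition on $m$ is weaker than $m\rho^k\ge1$, so it only excludes seeds too long for the read to be expected to contain true anchors. Without indels, the failure above the threshold is complete.

**Theorem 1.3.** *Assume there are no indels and $\alpha>1/2$. Let $k\to\infty$ and $m\sigma^{-k/2}\to\infty$. Then, for the linear cost with any choice of $\zeta$, $E\,\mathrm{loss}/m\to1$.*

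**The running time.** The exponent of Corollary 1.1 is optimal for $\alpha\le1/2$, however the chain is selected.

**Theorem 1.4.** *Let $\delta>0$ and $k\le\min(1,\lambda)m/2$. Suppose a chain is selected by any rule for which the expected number of searched related pairs is at least $\delta m$. Then*
$$E\,\mathrm{work}\ge c(\delta)\,m\,\bigl(n\sigma^{-k}+\sigma^{\beta k}\bigr)\ge c(\delta)\,mn^{\beta/(1+\beta)}.$$

We do not prove that $2/3$ is sharp for the diagonal cost, or that Theorem 1.3 holds with indels.

Theorem 1.1 is proved in Section 4. The proof uses a technique of Lember, Matzinger and Vollmer [8]: a first-moment bound prevents an optimal alignment from going far without a related pair, and this confines it near the true one. Ganesh and Sy [4] use a comparable argument for edit distance. Theorems 1.2 and 1.4 are proved in Section 5. Theorem 1.3 is proved in Section 6, with the help of a lemma on Poisson last-passage percolation given in the Appendix.

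## 2. Preliminaries

A set of cells is *monotone* if it is totally ordered by $\prec$. The related pairs form a monotone set.

Let $b=(i,j)$ be an anchor. A cell $(t,j')$ is *in line* with $b$ if $i\le t<i+k$ or $j\le j'<j+k$. Otherwise it is

- *before* $b$, if $t<i$ and $j'<j$;
- *after* $b$, if $t\ge i+k$ and $j'\ge j+k$;
- *across* $b$, in the two remaining cases.

At most $2k$ related pairs are in line with $b$.

**Lemma 2.1.**

1. *A cell across an anchor of the chain is not searched.*
2. *A cell that is before or after each anchor of the chain is searched, unless it is before the first or after the last.*
3. *No related pair is across a homologous anchor.*

*Proof.* Let $(i,j)$ be in the chain. A searched cell $(t,j')$ satisfies either $t<i+k$ and $j'<j+k$, or $t\ge i$ and $j'\ge j$. This proves 1. In 2, the cell is after some $a_r$ and before $a_{r+1}$, so it lies in their rectangle. A cell across an anchor is incomparable with every cell of that anchor, which proves 3. ∎

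## 3. Related sequences: matching probabilities

Let $\mathcal P$ be the *path*, that is, the insertion lengths and the deletion indicators. It determines the related pairs. Given $\mathcal P$, the letters of $Y$ are i.i.d. uniform.

The next lemma rests on the acyclicity that underlies the dependence groups of [8] and the match graphs of [6, 12].

**Lemma 3.1.** *If a monotone set $M$ contains exactly $r$ related pairs, then*
$$P\bigl(X_i=Y_j\text{ for all }(i,j)\in M\mid\mathcal P\bigr)=\sigma^{-|M|}\kappa^{r}.$$
*For two independent uniform words and monotone sets $M,M'$, all cells of $M\cup M'$ match with probability $\sigma^{-|M\cup M'|}$.*

*Proof.* View cells as edges between letters. The union of two monotone sets has no cycle. Indeed, both sets would join the smallest reference index on the cycle to the smallest read index on it, so these two edges would coincide.

Identify $\mathcal A$ with $\mathbb Z_\sigma$. The differences of independent uniform variables along the edges of a forest are independent and uniform. This proves the second statement.

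For the first, write $Y_j=X_t+\xi_t$ for related pairs, condition on the $\xi_t$, and contract the related edges. The other edges of $M$ form a forest on independent uniform variables, so they all match with probability $\sigma^{-(|M|-r)}$. The related edges of $M$ match with probability $(\kappa/\sigma)^r$. ∎

Let $Q(t,r)$ be the event that, for some $j$, both $(t,j)$ and $(t+r,j+r)$ are related and $X_{t+h}=Y_{j+h}$ for $0\le h\le r$. It depends only on the letters and mutations at positions $t,\dots,t+r$.

**Lemma 3.2.** *For $t,t+r\in S$, we have $P(Q(t,r))\le C\rho^r$. If $\alpha<1$, then also $P(Q(t,r))\ge c\rho^r$.*

*Proof.* The case $r=0$ is clear. For $r\ge1$, we use the usual expansion of a pinning model [5]. Apply Lemma 3.1 and write $\kappa=1+(\kappa-1)$ for each interior related cell. This gives
$$P(Q(t,r))=\frac{(1-\theta_d)\kappa^2}{\sigma(\kappa-1)}\,\rho^r\,u_r,\qquad u_r:=\sum_{h\ge1}\ \sum_{r_1+\dots+r_h=r}\ \prod_{e=1}^h(\kappa-1)v_{r_e}x^{r_e}.$$
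The numbers $(\kappa-1)v_rx^r$ form a possibly defective probability distribution, and $u_r$ is its renewal sequence. Hence $u_r\le1$. If $\alpha<1$, then $x<1$. The distribution is then proper, has finite mean and charges $1$, so $\inf_ru_r>0$ by the renewal theorem. ∎

**Corollary 3.1.** *For every $i$, the expected number of homologous anchors $(i,j)$ is at most $C\sigma^{-\beta k}$. If $\alpha<1$, it is at most $C\rho^k$.*

*Proof.* Suppose that $a$ cells precede the first related cell and $b$ cells follow the last one. Then $j$ is determined by $\mathcal P$, $i$ and $a$. By Lemmas 3.1 and 3.2, this case contributes at most $C\sigma^{-a-b}\rho^{k-1-a-b}$. For any fixed $\bar\rho\ge\rho$ with $\bar\rho>1/\sigma$, the sum over $a,b$ is $O(\bar\rho^{\,k})$. Take $\bar\rho=\sigma^{-\beta}$ or $\bar\rho=\rho$. ∎

## 4. Proof of Theorem 1.1

In this section (1.3) holds and $n$ is big enough. Since $\rho^{-k}\le n$, we have $k\le C\ln n$. Put
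$$K:=k\ln^2n,\qquad H:=(2K+1)/c_0 .$$
Both are $O(\ln^3n)$.

### 4.1. The key lemma

Let $E_n$ be the event that every chain $b_1\prec\dots\prec b_u$ of spurious anchors satisfies
$$u\le K+\tfrac12\sum_r w(b_r,b_{r+1}).\tag{4.1}$$

**Lemma 4.1.** $P(E_n^c)\le n^{-10}$.

*Proof.* Suppose a chain violates (4.1). Keep only $b_1,b_{k+1},b_{2k+1},\dots$. There remain $v=\lceil u/k\rceil>\ln^2n$ anchors. Their $vk$ cells form a monotone set with no related pair. By the triangle inequality, the norms of their increments sum to at most $2u/c_0\le Rv$, where $R:=2k/c_0$.

Summing over integer increments $\Delta$ with positive first coordinate, we have
$$\sum_\Delta e^{-\|\Delta\|/R}\le RL\cdot2(1+RW)\le4R^2LW .$$
Hence there are at most $n|Y|e^v(4R^2LW)^{v-1}$ sequences of $v$ positions with total norm at most $Rv$. By Lemma 3.1,
$$P(E_n^c\mid\mathcal P)\le n|Y|\sum_{v>\ln^2n}\bigl(4eR^2LW\sigma^{-k}\bigr)^v .$$
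By (1.3), the bracket is $O(1/\ln n)$. Take expectations. ∎

### 4.2. The location of related pairs and homologous anchors

**The $F$-event.** Let $F_n$ be the event that all related pairs $z=(t,j)$ and $z'=(t',j')$ satisfy
$$|d(z)-d(z')|\le A\bigl(\sqrt{|t-t'|\ln n}+\ln n\bigr).\tag{4.2}$$
Without indels we take $A=0$. Otherwise, the difference is a centered sum of $|t-t'|$ i.i.d. variables with an exponential moment. Bernstein's inequality and a union bound give $P(F_n^c)\le n^{-10}$ for a suitable constant $A$. The event $F_n$ depends only on $\mathcal P$.

**The $G$-event.** Cut $S$ into $M=\lfloor m/L\rfloor$ consecutive *windows* of length $L$ and a shorter remainder. Let $G_n$ be the event that each window contains a block $[t,t+k-1]$ for which $Q(t,k-1)$ holds. Disjoint blocks are independent, so Lemma 3.2 gives
$$P(G_n^c)\le n(1-c\rho^k)^{\lfloor L/k\rfloor}\le n^{-10}.$$
On $G_n$, choose one resulting anchor in each window. This gives a chain $g_1\prec\dots\prec g_M$ of anchors whose first and last cells are related.

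On $F_n\cap G_n$, the following two facts hold.

**(a)** *Let $a=(i,j)$ be homologous. If the window of $g_h$ lies to the left of $[i,i+k-1]$, then $g_h\prec a$. If it lies to the right, then $a\prec g_h$.* To see this, compare a related cell of $a$ with the last, respectively first, cell of $g_h$.

**(b)** *A step between homologous anchors with $\Delta i\le3L$ costs at most $1/2$.* Indeed, (4.2) gives
$$|\Delta d|\le2|\lambda-1|k+A\bigl(\sqrt{4L\ln n}+\ln n\bigr)\le W_0,$$
so the step has norm at most $4$.

### 4.3. The homologous anchors in optimal chains

**Lemma 4.2.** *On $\Omega:=E_n\cap F_n\cap G_n$, every optimal chain contains a homologous anchor. Its first and last homologous anchors are within $CKL$ of the respective ends of $S$ in the reference coordinate. Every step has norm at most $H$. Every spurious anchor of the chain is within norm $H$ of a homologous anchor of the chain.*

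*Proof.* By (4.1), a chain with no homologous anchor has score at most $K$. By (b), the chain $g_1,\dots,g_M$ has score at least $M/2$, and $M/2>K$ by (1.3). This proves the first claim.

Let $a\prec a'$ be consecutive homologous anchors of an optimal chain. Suppose $u\ge0$ spurious anchors lie between them, and let $\omega$ be the total cost of the $u+1$ steps. By (4.1), this piece contributes $u-\omega\le K-\omega/2$ to the score.

Replace the spurious anchors by those $g$'s whose windows lie between the reference ranges of $a$ and $a'$. Say there are $h\ge0$ of them. By (a), the result is a chain. Each new step has $\Delta i\le2L+k\le3L$. By (b), the new piece contributes at least $h-(h+1)/2\ge-1/2$. Optimality gives $\omega\le2K+1$, so the original piece has total norm at most $H$.

Now let $a$ be the first homologous anchor, and let $\omega$ be the cost of the steps leading to it. The piece before $a$ contributes at most $K-\omega/2$. Replacing it by the $h$ anchors $g$ whose windows lie to the left of $a$ contributes at least $h/2$. Hence $\omega\le2K$ and $h\le2K$. The other end is treated in the same way. ∎

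### 4.4. The bounds on work and loss

**The work.** Lemma 3.1 and Corollary 3.1 give
$$EN\le\lambda nm\sigma^{-k}+Cm\rho^k .$$
On $\Omega$, every step has $\Delta j\le(1+\lambda)HL$, and $\sum\Delta i\le m+k+2HL\le Cm$. The total area is therefore at most $CmHL$. Outside $\Omega$ it is at most $n|Y|$, which contributes $o(1)$ to the expectation by the Cauchy–Schwarz inequality. This proves the first bound.

**The loss.** The event $\Omega^c$ contributes $o(1)$. On $\Omega$, Lemma 2.1 shows that every lost pair is of one of three kinds.

*Pairs before the first anchor or after the last one.* By Lemma 4.2, there are at most $CKL$ of them.

*Pairs in line with a homologous anchor.* By Corollary 3.1, their expected number is at most $Ckm\rho^k$. Without indels they are the cells of that anchor, so none is lost.

*Pairs in line with, or across, a spurious anchor $b=(i,j)$ of the chain.* By Lemma 4.2, there is a related pair $z_0=(t_0,j_0)$ with
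$$|i-t_0|\le2HL,\qquad|d(b)-d(z_0)|\le CHW.\tag{4.3}$$
If a related pair $z=(t,j')$ is across $b$, then $t-i$ and $j'-j$ have opposite signs. By (4.2) and (4.3),
$$\lambda|t-i|\le|d(z)-d(b)|\le CHW+A\sqrt{|t-i|\ln n}.$$
Thus $|t-i|\le CHW$, and $b$ accounts for at most $CHW$ lost pairs.

The positions $b$ that satisfy (4.3) for some related $z_0$ are determined by $\mathcal P$. On $F_n$ there are at most $Cm$ choices of $i$ and, for each of them, at most $CHW$ choices of $j$. Given $\mathcal P$, each such position is a spurious anchor with probability at most $\sigma^{-k}$. The third kind therefore contributes at most $CmH^2W^2\sigma^{-k}$ in expectation.

Adding the three contributions proves Theorem 1.1. ∎

## 5. Proofs of the lower bounds

In this section $\ell:=\lfloor\varepsilon\sigma^{\beta k}\rfloor$, where $\varepsilon\le1/7$ is a small constant. Thus $\ell\sigma^{-\beta k}\le\varepsilon$ and $\ell^2\sigma^{-k}\le\varepsilon^2$. Since $\beta>0$, we have $\ell/k\to\infty$ as $k\to\infty$.

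### 5.1. Proof of Theorem 1.2

For a position $b=(i,j)$, let $x(b):=i$, and let $y(b)$ be the element of $S$ whose processing emitted $Y_j$. All but at most $k$ of the related pairs with reference index strictly between $x(b)$ and $y(b)$ are across $b$. By Lemma 2.1, they are lost if $b$ is in the chain.

Consider $7\ell$ consecutive positions of $S$, relabelled $[0,7\ell)$. It suffices to show that the expected number of lost pairs among them is at least $c\ell^3\sigma^{-k}$, since $S$ contains at least $m/(14\ell)$ disjoint such intervals.

**An isolated spurious anchor.** Call $b$ *short* if $x(b),y(b)\in[0,6\ell)$ and $|x(b)-y(b)|<\ell$. Let $Z'$ be the number of short anchors. By Lemma 3.1 and Corollary 3.1,
$$EZ'\le C\ell\sigma^{-\beta k}+36\lambda\ell^2\sigma^{-k}\le1/32$$
for $\varepsilon$ small enough. Put $c_1:=(1-\theta_d)/4$, and take $k$ so big that $c_1\ell\ge2k$. By Markov's and Hoeffding's inequalities, for big $k$ the path has both of the following properties with probability at least $1/2$:

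- $E[Z'\mid\mathcal P]\le1/8$;
- every $\lfloor\ell/2\rfloor$ consecutive positions of $[0,7\ell)$ include at least $c_1\ell$ retained ones.

Condition on such a path. Let $U$ be the restriction of $X$ to $[\ell,2\ell)$. Let $V$ consist of the first $\lceil c_1\ell\rceil$ letters emitted by $[4\ell,5\ell)$. These are independent uniform words. Let $Z$ be the number of anchors between $U$ and $V$, and let $\mu:=EZ$. Then $c\ell^2\sigma^{-k}\le\mu\le1$.

By Lemma 3.1, two positions are both anchors with probability $\sigma^{-2k}$, unless they overlap on one diagonal. If they overlap with shift $h$, the probability is $\sigma^{-k-h}$. Hence $EZ^2\le\mu^2+3\mu$, and $P(Z\ge1)\ge\mu/4$.

The letters of a short position come from an interval of fewer than $2\ell$ reference positions. This interval cannot meet both $[\ell,2\ell)$ and $[4\ell,5\ell)$. So one of $U,V$ is independent of the other word and those letters jointly. It follows that $E[ZZ']=\mu EZ'\le\mu/8$, and therefore
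$$P(Z\ge1,\ Z'=0)\ge\mu/8 .$$

**The resulting loss.** On this event, let $a$ be an anchor counted by $Z$. We show that every optimal chain loses at least $c_1\ell-k\ge c_1\ell/2$ pairs in $[0,7\ell)$.

Suppose first that the chain contains an anchor $b$ with neither $b\prec a$ nor $a\prec b$. This includes $b=a$. There are two cases.

1. $x(b)\le x(a)$ and $y(b)\ge y(a)$. Then the interval between $x(b)$ and $y(b)$ contains $[2\ell,4\ell)$.
2. $x(b)\ge x(a)\ge\ell$ and $y(b)\le y(a)<5\ell$. Since $b$ is not short, $|x(b)-y(b)|\ge\ell$. The interval between $x(b)$ and $y(b)$ then meets $[0,6\ell]$ in length at least $\ell$.

In both cases, the claim follows from the first paragraph of the proof.

Otherwise, $a$ is outside the chain and comparable with all its anchors. It cannot lie between two consecutive ones, because the linear cost telescopes and inserting $a$ would raise the score by one. If $a$ precedes the whole chain, all related pairs with reference index below $4\ell$ are lost. If it follows the whole chain, all those with index at least $2\ell$ are lost.

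The expected loss in $[0,7\ell)$ is thus at least $\frac12\cdot\frac\mu8\cdot\frac{c_1\ell}2\ge c\ell^3\sigma^{-k}$. ∎

### 5.2. Proof of Theorem 1.4

Given $\mathcal P$, every position is an anchor with probability at least $\sigma^{-k}$, by Lemma 3.1. Hence $EN\ge\lambda nm\sigma^{-k}/4$.

Choose $\varepsilon=\varepsilon(\delta)$ small. If $\ell<2k$, then $k$ is bounded and this estimate suffices. Assume $\ell\ge2k$.

Call a related pair *isolated* if no anchor is within distance $\ell$ of it in both coordinates. The expected number of related pairs that are not isolated is at most
$$m\bigl((2\ell+1)^2\sigma^{-k}+C(2\ell+1)\sigma^{-\beta k}\bigr)\le\delta m/2 .$$
A searched isolated pair lies in a rectangle whose longer side is at least $\ell-k\ge\ell/2$. The number of related pairs in a rectangle is at most its shorter side. The expected total area is therefore at least $(\ell/2)(\delta m/2)$.

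This proves the first inequality. For the second, distinguish whether $\sigma^k\le n^{1/(1+\beta)}$ or not. ∎

## 6. Proof of Theorem 1.3

Index $Y$ by $S$, so that the related pairs are the cells $(t,t)$. Put $\ell:=\sigma^{k/2}$ and fix a big constant $\Lambda$. Let $J\subset S$ be an interval of $\lfloor\Lambda\ell\rfloor$ positions, and let $f$ be the fraction of $t\in J$ for which $(t,t)$ is searched. Since $m/\ell\to\infty$, it suffices to prove, uniformly in $J$ and $\zeta$, that
$$\lim_{\Lambda\to\infty}\limsup_{k\to\infty}Ef^3=0.\tag{6.1}$$

### 6.1. The Poisson limit of the anchors

A *run* is a maximal sequence of anchors $(i,j),(i+1,j+1),\dots$. Its *weight* is the number of its anchors. Let $\Pi$ be a planar Poisson process of intensity $\nu:=1-1/\sigma$, whose points carry independent weights equal to $r\ge1$ with probability $\nu\sigma^{-(r-1)}$.

**Lemma 6.1.** *With probability $1-o(1)$, no homologous anchor has a cell in $J^2$. The weighted starting points of the runs in $J^2$, translated and divided by $\ell$, converge in law to $\Pi$ restricted to $[0,\Lambda]^2$.*

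*Proof.* The expected number of such homologous anchors is $O(\ell\rho^k)=o(1)$, because $\alpha>1/2$. Other anchors with $|i-j|\le3k$, or within $2k$ of the boundary of $J^2$, have expected number $O(k/\ell)$. Runs of weight above $k$ have expected number $O(\sigma^{-k})$.

For the remaining triples $e=(i,j,r)$, let $\chi_e$ indicate that a run of weight $r$ starts at $(i,j)$. Then $E\chi_e=\nu^2\sigma^{-(k+r-1)}$. The variable $\chi_e$ depends only on the pairs $(X_t,Y_t)$ with $t\in[i-1,i+2k)\cup[j-1,j+2k)$. Call two triples *neighbors* if these sets meet.

By the Chen–Stein theorem for processes [2, Theorem 2], $(\chi_e)$ is within total variation distance $4(b_1+b_2)$ of independent Poisson variables with the same means. Here $b_1$ is the sum of $E\chi_eE\chi_{e'}$ over neighbors, and $b_2$ is the sum of $E\chi_e\chi_{e'}$ over distinct neighbors.

There are $O(k\ell^3)$ pairs of neighboring positions, so $b_1=O(k/\ell)$. For $b_2$, sum over the weights first, noting that different weights at one position exclude each other. Two distinct positions involve four $k$-mers. If one of them occupies indices disjoint from the other three, both positions are anchors with probability $\sigma^{-2k}$. Such pairs contribute $O(k/\ell)$. There remain $O(k^2\ell^2)$ pairs, of two types.

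- *The two reference $k$-mers overlap, and so do the two read $k$-mers.* The reference letters involved are independent of the read letters involved. On different diagonals the probability is $\sigma^{-2k}$, by Lemma 3.1. On the same diagonal, the positions cannot both start a run.
- *Each reference $k$-mer overlaps the read $k$-mer of the other position.* Condition on $X$ and on the first read $k$-mer. Each letter of the second read $k$-mer then independently takes the required value with probability at most $1-\theta_s=\rho$. The probability of both anchors is at most $\sigma^{-k}\rho^k$.

Thus $b_2=O(k/\ell+k^2\rho^k)\to0$. ∎

### 6.2. Searched triples

For $t<t'$, let $T_k(t,t')$ be the largest number of anchors in a chain with positions in the open square $(t,t')^2$.

Suppose that no homologous anchor has a cell in $J^2$, and that the diagonal cells at $t_1<t_2<t_3$ in $J$ are searched. Each of them lies in a rectangle of the optimal chain. So the chain has anchors before $t_1$ and after $t_3$, and its part in between lies in $(t_1,t_2)^2\cup(t_2,t_3)^2$. Replacing that part by any chain in $(t_1,t_3)^2$ leaves the linear cost unchanged. Optimality therefore forces
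$$T_k(t_1,t_3)=T_k(t_1,t_2)+T_k(t_2,t_3).\tag{6.2}$$

Almost surely, the points of $\Pi$ have distinct coordinates and avoid any given line. By Lemma 6.1, when $(t_2-t_1)/\ell\to a>0$ and $(t_3-t_2)/\ell\to b>0$, the probability of (6.2) converges to the quantity $\pi(a,b)$ defined in the Appendix. The number of searched triples is $(f^3+o(1))|J|^3/6$. By dominated convergence,
$$\limsup_{k\to\infty}Ef^3\le\frac6{\Lambda^3}\int_{0<x_1<x_2<x_3<\Lambda}\pi(x_2-x_1,\,x_3-x_2)\,dx .$$
By Lemma A.1, the right-hand side tends to zero as $\Lambda\to\infty$. This proves (6.1). ∎

## Appendix

For points $u\prec w$ of the plane, let $T(u,w)$ be the largest total weight of an increasing sequence of points of $\Pi$ in the open rectangle with corners $u,w$. For $u=(-a,-a)$ and $w=(b,b)$, put
$$\pi(a,b):=P\bigl(T(u,0)+T(0,w)=T(u,w)\bigr).$$
The following lemma is close to known results on geodesics in this model [3]. Since ties between optimal paths matter here, we give a direct proof. It uses a local modification in the spirit of [10].

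**Lemma A.1.** *$\pi(a,b)\to0$ as $\min(a,b)\to\infty$.*

*Proof.* By scaling, the mean of $T$ over a rectangle is a function $\Phi(s)$ of its area. The expected number of increasing sequences of $v$ points is $(\nu s)^v/v!^2$, and the weights have an exponential moment. Hence $Ee^{cT}\le e^{C\sqrt s}$, and $\Phi(s)\le C\sqrt s$. Independent thinning gives $\Phi(s')\ge(s'/s)\Phi(s)$ for $s'\le s$. Therefore
$$\Phi(s)-\Phi(s')\le C(s-s')/\sqrt s.\tag{A.1}$$

Fix integers $r,D\ge1$, and let $a,b>2r+2$. For $y\in\{0,\dots,r\}$, put $z_y:=(y,-y)$ and
$$h(y):=T(u,z_y)+T(z_y,w).$$

*Each $y$ maximizes $h$ with probability almost $\pi(a,b)$.* Let $\phi(x,y):=T(u+z_x,z_y)$. Exchanging the tails of two crossing paths shows that
$$\phi(x,y)+\phi(x',y')-\phi(x,y')-\phi(x',y)\ge0\qquad(x\le x',\ y\le y').$$
For $x=y=0$ and $x'=y'=r$, this integer has mean $2(\Phi(a^2)-\Phi(a^2-r^2))\le Cr^2/a$. When it vanishes, all the other mixed differences vanish too, and $\phi(x,y)-\phi(0,y)$ does not depend on $y$. The same argument applies to $T(z_y,w+z_x)$.

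By translation invariance, with probability at least $\pi(a,b)$ the index $y$ maximizes
$$y'\mapsto T(u+z_y,z_{y'})+T(z_{y'},w+z_y).$$
When the mixed differences vanish, this function differs from $h$ by a constant. Hence
$$P(y\text{ maximizes }h)\ge\pi(a,b)-Cr^2/\min(a,b).\tag{A.2}$$

*There are few maximizers.* Let $\Gamma_y:=T(u,z_y)-T(u,z_y-(1,1))$. By (A.1), $E\Gamma_y\le C$. Let $\mathcal E_y$ be the event that $y$ maximizes $h$ and $\Gamma_y\le D$. Let $B_y$ be the open unit square with upper right corner $z_y$. Call a point *heavy* if its weight exceeds $D$.

On $\mathcal E_y$, the square $B_y$ contains no heavy point. Adding one raises $h(y)$ and changes no other value of $h$, so $y$ becomes the unique maximizer. Consequently, any configuration has at most one pair $(y,p)$ such that $p$ is a heavy point of $B_y$ whose removal leaves a configuration in $\mathcal E_y$.

The Mecke formula [7, Theorem 4.1] states that $E\sum_{p\in\Pi}g(p,\Pi\setminus\{p\})$ is the integral of $Eg(p,\Pi)$ against the intensity measure, for every measurable $g\ge0$. Heavy points have intensity $\nu\sigma^{-D}$, so
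$$\nu\sigma^{-D}\sum_{y=0}^rP(\mathcal E_y)\le1 .$$
Together with (A.2) and Markov's inequality for $\Gamma_y$, this gives
$$\pi(a,b)\le\frac{\sigma^D}{\nu r}+\frac CD+\frac{Cr^2}{\min(a,b)} .$$
Let $\min(a,b)\to\infty$, then $r\to\infty$, and then $D\to\infty$. ∎
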